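\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{example}{\bf Example}[section]
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
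\title[Interacting diffusions on scale-free graphs]{Weakly interacting diffusions on scale-free random graphs: the critical exponent is $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 05C80, 60J60, 82B44, 34C15}
\keywords{inhomogeneous random graphs, scale-free networks, dynamical random graphs, interacting diffusions, Kuramoto model, random field Ising model, multi-type populations}

\begin{abstract}
We study diffusions coupled with a small strength $K$ along the edges of a sparse random graph whose degrees follow a power law with exponent $\tau$. Mean field theory predicts collective order at every $K>0$ when $\tau\le3$. We show in two settings that this is false and that the boundary lies at $\tau=5/2$. The noisy Kuramoto model on a directed inhomogeneous random graph, static or time varying, has a positive synchronization threshold for $\tau>5/2$, while for $\tau<5/2$ its limit equation has synchronized states at all small couplings. On undirected graphs, nondegenerate multi-type gradient diffusions have a unique phase at weak coupling whenever the degrees have a finite moment of order $3/2$. For scalar ferromagnets, including the random field Ising model, this moment condition is also necessary.
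\end{abstract}
\maketitle

\section{Introduction}

A basic question about particle systems on networks is when the network can be replaced by its average. Bhamidi, Budhiraja and Wu \cite{BBW} justified this replacement for multi-type diffusions on time varying inhomogeneous random graphs with diverging degrees; see also \cite{DGL,OR}, and \cite{SY} for fluctuations. On sparse graphs the limit is described by local weak convergence \cite{ORS,LRW}. These theorems concern bounded time intervals. In applications the averaged model is used for more, namely to decide whether a network will order in the long run.

The best known conclusion of this kind concerns scale-free networks, where the fraction of vertices of degree $k$ decays like $k^{-\tau}$. If $D$ is the degree of a typical vertex, the averaged model has a critical coupling proportional to $\E D/\E D^2$. Hence an arbitrarily weak interaction should produce order when $\tau\le3$. The corresponding statements for percolation \cite{BJR} and for the Ising ferromagnet with one type of spin \cite{Lyons,DGH} are theorems. For Kuramoto oscillators the prediction was made in \cite{Ich,Lee,ROH1}, and extended to directed networks in \cite{ROH2} and to random pinning in \cite{Lopes}. Early simulations indicated a positive threshold \cite{MP}, and larger ones support a vanishing threshold; \cite{Peron} reviews the debate. The same prediction is made for the random field Ising model, whatever the strength of the disorder \cite{LJN,DGM}. For the contact process, Chatterjee and Durrett \cite{CD} showed that the averaged model misses order that is present. Here we show that it can also predict order that is absent.

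\subsection{Overview of results and proof techniques}

We treat two classes of systems. The first is the noisy Kuramoto model with random frequencies on a directed inhomogeneous random graph whose arcs may be refreshed at any finite rate. It is not reversible. Theorem \ref{thm:K} shows that for $\tau>5/2$ and small $K$ the oscillators become incoherent, even from a fully synchronized start. Theorem \ref{thm:Ksync} constructs, for $\tau<5/2$, synchronized states with the order parameter that mean field theory predicts. The second class consists of multi-type gradient diffusions on undirected graphs. Theorems \ref{thm:G} and \ref{thm:Gord} show that the relevant quantity is $\E D^{3/2}$ and not $\E D^2$, however small the differences between the types. In both classes the mean field prediction fails for all $5/2<\tau\le3$.

The reason is the fluctuation that averaging discards. Suppose that the neighbors of a vertex of degree $k$ have a small bias $r$. The averaged model gives the vertex a field $Kkr$, and a bias of the same order. The true field also has a random part of size $K\sqrt k$. When $k\gg K^{-2}$ the vertex follows the direction of the total field, so its bias is only of order $\sqrt k\,r$. The amplification factor of a vertex should therefore be
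\begin{equation}\label{eq:gain}
\min\{Kk,\sqrt k\}\quad\text{in place of}\quad Kk .
\end{equation}
To exclude order, \eqref{eq:gain} has to be proved as a Lipschitz bound. An additive error, however small, would leave room for a small order parameter.

For oscillators the random part of the field moves in time and keeps returning to the vicinity of zero, where the oscillator is most sensitive. We combine three tools. The M\"obius structure of the flow, known from \cite{WS,MMS}, gives a rate of forgetting that holds in every field. A determinant of Karlin--McGregor type \cite{KM} controls a coupling of oscillators in two different fields; the coupling is regularized as in \cite{Eb}. Finally, the visits of the field to the vicinity of zero are just rare and short enough to preserve \eqref{eq:gain} up to logarithms.

For gradient systems the random part is frozen, and the picture is related to the arguments of Imry and Ma \cite{IM} and of Aizenman and Wehr \cite{AW}. We do not assume monotonicity, and boundary conditions may depend on the disorder. A convexity argument bounds the response to an arbitrary Lipschitz perturbation by the response to changing the types of a few neighbors. Such a change hardly affects the law of the disorder.

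The exponent $5/2$ is known from mean field calculations for majority rules \cite{ZL,Chen}, where the square root is built into the rule. It also marks a change in the formula for the top adjacency eigenvalue, but the eigenvalue criterion of \cite{ROH1,ROH2} predicts a vanishing threshold on both sides of $5/2$. That temporal fluctuations can shift the transition was noted in \cite{ROH1,ROH2}. We know of no earlier proof of a positive threshold for any of our models when $\E D^2=\infty$. One natural case remains open, that of oscillators on an \emph{undirected} graph which differ only in their frequencies; see Remark \ref{rem:open}.

\subsection{Organization}
Section \ref{sec:model} defines the models. Sections \ref{sec:K} and \ref{sec:G} state the results for oscillators and for gradient systems. Section \ref{sec:pre} contains estimates for a single particle, and Sections \ref{sec:pfK} and \ref{sec:pfG} prove the theorems. The two appendices connect the finite systems to their limits.

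\subsection{Notation}
Let $\T=\R/2\pi\mathbb Z$ and let $\B$ be the closed unit ball of $\R^p$. We write $\nu(f)=\int f\,d\nu$. The bounded Lipschitz and Kantorovich distances are $d_{BL}$ and $W_1$. If $D$ is a degree with $0<\E D<\infty$, then $D^*$ denotes a variable with
\[
\Pb(D^*=k)=(k+1)\Pb(D=k+1)/\E D .
\]
Thus $\E\sqrt{D^*}<\infty$ if and only if $\E D^{3/2}<\infty$. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Model}\label{sec:model}

\subsection{Random graphs}

\emph{Directed graphs.} Let $W_1,\dots,W_N$ be independent copies of a positive variable $W$ with finite mean. Given the weights, vertex $i$ receives $D_i$ arcs, where the $D_i$ are independent Poisson variables with means $W_i$. Each arc independently chooses the source $j$ with probability $W_j/\sum_lW_l$. It chooses afresh at the times of its own Poisson process of rate $\gamma\in[0,\infty)$. Let $\xi_{ij}(t)$ be the number of arcs from $j$ to $i$ at time $t$. Given the weights, at each time these are independent Poisson variables with means $W_iW_j/\sum_lW_l$. For $\gamma=0$ this is the directed version of the static graph of \cite{NR}. We write $D$ for a copy of $D_1$. Then $D^*$ is mixed Poisson, with parameter the size-biased weight $W^*$. The graph has \emph{exponent} $\tau>2$ if $\Pb(W>x)\asymp x^{1-\tau}$ for $x\ge1$.

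\emph{Undirected graphs.} Let $D$ be any degree with $0<\E D<\infty$. Let $\mathsf T$ be the branching tree in which the offspring law is that of $D$ at the root and that of $D^*$ elsewhere. We consider static random graphs $G_N$ on $N$ vertices, with $O(N)$ edges in expectation, that converge locally in probability to $\mathsf T$. Rank-one inhomogeneous random graphs and configuration models are examples \cite{vdH}.

\subsection{Interacting particle systems}
In both systems $K>0$ is the coupling per edge, and the $B_i$ are independent standard Brownian motions. As in the literature on scale-free networks, and unlike \cite{BBW}, the interaction is not divided by the degree.

On the directed graph we consider phases in $\T$ that solve
\begin{equation}\label{eq:kur}
d\theta_i=\Big(\omega_i+K\sum_j\xi_{ij}(t)\sin(\theta_j-\theta_i)\Big)dt+\sqrt2\,dB_i .
\end{equation}
The frequencies $\omega_i$ are i.i.d.\ with $\E|\omega|^3<\infty$, and may be constant. The initial phases are i.i.d.\ with an arbitrary law. The graph, frequencies, initial phases and Brownian motions are independent.

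On the undirected graph each vertex has a type $\alpha_i$. The types are i.i.d.\ and independent of the graph. The states lie in $\T^d$ and solve
\begin{equation}\label{eq:grad}
dX_i=-\nabla_i\mathcal H(X)\,dt+\sqrt2\,dB_i,\qquad
\mathcal H(x)=\sum_iU_{\alpha_i}(x_i)-K\sum_{ij\in E(G_N)}\langle\phi(x_i),J\phi(x_j)\rangle .
\end{equation}
Here $\phi:\T^d\to\B$ and the $U_\alpha$ are smooth, $\E\|U_\alpha\|_{C^2}<\infty$, and $J$ is diagonal with entries $\pm1$. Up to scaling, every symmetric trigonometric polynomial is a pair interaction of this form. Let $\lambda_\alpha$ be the law of the \emph{spin} $s=\phi(x)$ under the probability measure proportional to $e^{-U_\alpha(x)}dx$, and let $m_\alpha$ be its mean. Our statements about Gibbs measures use only the $\lambda_\alpha$, and they hold for arbitrary probability measures $\lambda_\alpha$ on $\B$.

\begin{example}[\bf Randomly pinned oscillators]\label{ex:pin}
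Take $d=1$, $\phi=(\cos,\sin)$, $J=I$ and $U_\alpha(x)=-h\cos(x-\alpha)$, with $h>0$ and $\alpha$ uniform on $\T$. This is the model of \cite{Lopes}, with thermal noise in place of a spread of frequencies.
\end{example}

\begin{example}[\bf Scalar ferromagnets in a random field]\label{ex:rf}
Take $p=1$, $J=1$ and $\lambda_\alpha(ds)\propto e^{\alpha s}\lambda(ds)$. Here $\lambda\ne\delta_0$ is a symmetric law on $[-1,1]$, and $\alpha$ is a symmetric, nonconstant real variable. One instance is the double well diffusion with $\phi=\cos$ and $U_\alpha(x)=-\cos2x-\alpha\cos x$. Another is the random field Ising model, $\lambda=\frac12(\delta_{-1}+\delta_1)$.
\end{example}

\section{The synchronization threshold}\label{sec:K}

We begin with the limit equation for \eqref{eq:kur}. Let $\mu$ be a law on $C([0,\infty):\T)$. A \emph{$\mu$-signal} is a process $z$ which, between consecutive points of a Poisson process of rate $\gamma$, equals $e^{\ii\vartheta}$ for a new independent path $\vartheta$ with law $\mu$. Given independent $\mu$-signals $z_1,\dots,z_k$, put $h_t=K\sum_{a=1}^kz_a(t)$ and solve
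\begin{equation}\label{eq:one}
d\theta_t=\big(\omega+\im(h_te^{-\ii\theta_t})\big)dt+\sqrt2\,dB_t .
\end{equation}
Here $\omega$, $\theta_0$ and $B$ are as in \eqref{eq:kur} and are independent of the signals. Let $\cT_k\mu$ be the law of the solution and put $\cT=\sum_k\Pb(D^*=k)\cT_k$. Equations of the type $\mu=\cT\mu$ are known in physics as dynamical cavity equations \cite{Metz}.

\begin{proposition}\label{prop:lim}
The random measures $\mu^N=\sum_jW_j\delta_{\theta_j}/\sum_jW_j$ are tight. Suppose that $\mu^N\Rightarrow\mu$ along a subsequence. Then $\mu=\cT\mu$ almost surely, and $\frac1N\sum_j\delta_{\theta_j}\Rightarrow\sum_k\Pb(D=k)\cT_k\mu$ along that subsequence.
\end{proposition}

The proof is in Appendix \ref{app:A}. By Lemma \ref{lem:forget} below, for a bounded field $h$ on $\R$ there is a unique law of solutions of \eqref{eq:one} on the whole time axis. So $\cT$ also acts on laws on $C(\R:\T)$. A \emph{stationary state} is a shift invariant fixed point. Its order parameter is $r(\mu)=\mu(e^{\ii\theta_0})$, and the synchronization threshold is
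\[
K_c=\inf\{K>0:\text{ some stationary state has }r\neq0\}.
\]

For comparison, let $\omega$ be symmetric. Let $M(a)$ be the stationary mean of $\cos\theta$ in the constant field $h\equiv a\ge0$, averaged over $\omega$. Replacing $\xi_{ij}$ by its conditional mean leads to the equation $r=\E M(KW^*r)$. Since $M\ge0$ and $M'(0)=\frac12\E(1+\omega^2)^{-1}$, this equation has a positive solution for every $K>0$ when $\tau\le3$.

\begin{theorem}\label{thm:K}
Suppose that $\E W^{3/2+\eps}<\infty$ for some $\eps>0$, as is the case for $\tau>5/2$. For each $\gamma\ge0$ there is $K_0>0$ such that the following hold for $K<K_0$.

\textup{(a)} For every law of the initial phases,
\[
\lim_{t\to\infty}\limsup_{N\to\infty}\E\,d_{BL}\Big(\frac1N\sum_{j=1}^N\delta_{\theta_j(t)},\mathrm{Unif}(\T)\Big)=0 .
\]

\textup{(b)} Every stationary state has $r=0$. In particular $K_c>0$.
\end{theorem}

\begin{theorem}\label{thm:Ksync}
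Suppose that $2<\tau<5/2$ and that $\omega$ is symmetric. For each $\gamma\ge0$ and all small $K>0$ there is a stationary state with $r\asymp K^{(\tau-2)/(3-\tau)}$. In particular $K_c=0$.
\end{theorem}

\begin{remark}\label{rem:open}
We do not prove that the state in Theorem \ref{thm:Ksync} is stable, and we do not treat $\tau=5/2$. We also do not treat \eqref{eq:kur} on undirected graphs. There a hub polarizes its own neighbors, whose frequencies then exert on it a frozen torque of order $K^2\sqrt k$. Cutting off the mean field sum at $k\approx K^{-4}$ suggests the boundary $\tau=11/4$ for nonconstant frequencies. This last statement is only a heuristic.
\end{remark}

\section{Multi-type gradient systems}\label{sec:G}

The next condition says that the population has enough different types.

\begin{condition}\label{cond}
The law of $m_\alpha$ is not concentrated on an affine hyperplane of $\R^p$.
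\end{condition}

It holds in both examples, for arbitrarily weak fields. In accordance with \eqref{eq:gain}, put
\[
\Lambda(K)=\E\min\{KD^*,\sqrt{D^*}\}.
\]
If $\E D^{3/2}<\infty$, then $\Lambda(K)\to0$ as $K\to0$. Otherwise $\Lambda\equiv\infty$.

\begin{theorem}\label{thm:G}
Suppose Condition \ref{cond} holds. There is $c_*>0$, not depending on the law of $D$, such that the following hold whenever $K\le c_*$ and $\Lambda(K)\le c_*$.

\textup{(a)} Almost surely, the tree $\mathsf T$ with its types carries a unique Gibbs measure.

\textup{(b)} Let $\mu_*$ be the root marginal of this measure, averaged over the tree and the types. For arbitrary initial states in \eqref{eq:grad}, which may depend on the graph and the types, and for every sequence $T_N\to\infty$,
\[
\frac1{T_N}\int_0^{T_N}\E\,d_{BL}\Big(\frac1N\sum_{j=1}^N\delta_{X_j(t)},\mu_*\Big)dt\to0 .
\]
\end{theorem}

Part (b) covers the stationary system. In Example \ref{ex:pin} the measure $\mu_*$ is uniform, and in Example \ref{ex:rf} it gives the spin mean zero.

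\begin{theorem}\label{thm:Gord}
Consider Example \ref{ex:rf}. There is $C_*<\infty$, not depending on the law of $D$, with the following property. Suppose that either $K\le1$ and $\Lambda(K)\ge C_*$, or $K>0$ and $\E D^{3/2}=\infty$. Then the root spin has positive averaged mean in the plus state on $\mathsf T$, and negative averaged mean in the minus state.
\end{theorem}

\begin{corollary}
In Example \ref{ex:rf}, the Gibbs measure on $\mathsf T$ is almost surely unique for all small $K$ if and only if $\E D^{3/2}<\infty$.
\end{corollary}

\begin{remark}
Condition \ref{cond} cannot be dropped, since for the Ising model without a field the criterion is $\E D^2<\infty$ \cite{Lyons}. The theorems also show how mean field theory is recovered for diverging degrees. Let $D$ be Poisson with parameter $nW$, where $5/2<\tau<3$. Then $\Lambda(K)\asymp K^{2\tau-5}n^{\tau-2}$ for $K^2n\le1$. In Example \ref{ex:rf}, uniqueness therefore first fails at $nK\asymp n^{-(3-\tau)/(2\tau-5)}$, which tends to zero as $n\to\infty$.
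\end{remark}

\section{Preliminary estimates}\label{sec:pre}

\subsection{One oscillator in a given field}
In this subsection $\omega$ is a number and $h$ is a deterministic bounded c\`adl\`ag function. Constants depend on neither. Let $b_t(x)$ be the drift in \eqref{eq:one}, so that $\partial_xb_t=-\re(h_te^{-\ii x})$. Let $P_{s,t}$ be the transition operator of the process lifted to $\R$. We use two measures of memory, both maximized over pairs of starting points at time $s$:
\begin{itemize}
\item $\mathsf d(s,t)$ is the total variation distance between the two laws on $\T$ at time $t$;
\item $q(s,t)$ is the probability that two independent solutions do not meet on $\T$ by time $t$.
\end{itemize}
The function $q$ is submultiplicative. We put $q(s,t)=1$ for $s\ge t$.

\begin{lemma}\label{lem:forget}
Let $a\ge1$.

\textup{(a)} If $|h|\le a$ on $[s,s+1/a]$, then $\|\partial_xP_{s,s+1/a}f\|_\infty\le C\sqrt a\|f\|_\infty$, and the transition density on $\T$ over this interval is at most $C\sqrt a$.

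\textup{(b)} If $\mathsf d(s,t)\le1/12$, then $q(s,t)\le23/24$.

\textup{(c)} If $|h|\le a$ on $[s,t]$, then $\mathsf d(s,t)\le C\sqrt a\,e^{-(t-s)}$ and $q(s,t)\le Ce^{-c(t-s)/\log(1+a)}$.
\end{lemma}

\begin{proof}
(a) The derivative of the stochastic flow is at most $e$ on this interval, so Bismut's formula gives the first bound. For both Kolmogorov equations on $\T$, the $L^1$ norm grows by at most a factor $e$, and $\frac d{dt}\|f\|_2^2\le-2\|f'\|_2^2+a\|f\|_2^2$. By Nash's inequality both evolutions map $L^1$ to $L^2$ in time $1/(2a)$ with norm at most $Ca^{1/4}$. This gives the density bound.

(b) Run four independent solutions, two from $x$ and two from $y$. If no solution of the first pair meets one of the second, the pairs are not interlaced on the circle at time $t$. For four i.i.d.\ points with an atomless law, interlacing has probability $1/3$. Here it has probability at least $1/3-2\mathsf d(s,t)\ge1/6$. So each of the four mixed pairs meets with probability at least $1/24$.

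(c) Put $\|f\|_{(\beta)}^2=\sum_n|n|^{2\beta}|\hat f(n)|^2$. For real $f$ on $\T$,
\[
\widehat{bf'}(n)=\ii n\omega\hat f(n)+\tfrac12\big[h(n+1)\hat f(n+1)-\bar h(n-1)\hat f(n-1)\big].
\]
Multiply by $n\overline{\hat f(n)}$ and sum over $n\ge1$. After a shift of the index, the sums involving $h$ and $\bar h$ are complex conjugates, so the total is purely imaginary. Hence $f_s=P_{s,t}f$ satisfies, in every field,
\[
\frac d{ds}\|f_s\|_{(1/2)}^2=2\|f_s\|_{(3/2)}^2\ge2\|f_s\|_{(1/2)}^2 .
\]
The oscillation of $f_s$ is nondecreasing in $s$ and is at most $C\|f_s\|_{(3/2)}$. Integrating the identity over $[s,s+1]$, and then using (a), we get for $t-s\ge2$
\[
\operatorname{osc}f_s\le C\|f_{s+1}\|_{(1/2)}\le Ce^{-(t-s)}\|f_{t-1/a}\|_{(1/2)}\le C\sqrt a\,e^{-(t-s)}\|f\|_\infty .
\]
This bounds $\mathsf d$. The bound on $q$ follows from (b) and submultiplicativity.
\end{proof}

Now let $h'$ be a second field. We couple a solution $X$ in the field $h$ with a solution $Y$ in the field $h'$, from arbitrary initial points at time $0$. Put
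\[
\rho=|\sin\tfrac12(Y-X)|=\tfrac12|e^{\ii X}-e^{\ii Y}| .
\]
Drive $X$ by $B$ and $Y$ by $\cos\chi(\rho)\,dB+\sin\chi(\rho)\,d\tilde B$. Here $\tilde B$ is an independent Brownian motion, and the smooth function $\chi$ equals $0$ on $[0,\epsilon]$ and $\pi/2$ on $[2\epsilon,1]$. For fixed $t$ and $s\le t$ define, using the field $h$,
\[
\psi_s=P_{s,t}e^{\ii\,\cdot/2},\qquad V_s(x,y)=\im\big(\overline{\psi_s(x)}\psi_s(y)\big),\qquad\Gamma_s=\|\partial_yV_s\|_\infty .
\]
The coupling itself does not depend on $t$.

\begin{lemma}\label{lem:couple}
With a constant $C'$ that depends only on $t$ and $\|h\|_\infty$,
\begin{equation}\label{eq:duh}
\E\rho_t\le q(0,t)+\int_0^t|h_s-h'_s|\,\E|\partial_yV_s(X_s,Y_s)|\,ds+C'\epsilon .
\end{equation}
If $a\ge1$ and $|h|\le a$ on $[s,t]$, then
\begin{equation}\label{eq:Gam}
\Gamma_s\le C\sqrt a\,q(s+1/a,t).
\end{equation}
\end{lemma}

\begin{proof}
The function $V$ solves the backward equation for two independent solutions in the field $h$, with terminal value $S(x,y)=\sin\frac12(y-x)$. Since $\psi_s(x+2\pi)=-\psi_s(x)$, both $V_s$ and $\partial_{xy}V_s$ vanish where $S$ does. Stopping the independent pair when it meets gives $|V_s|\le q(s,t)$. Lemma \ref{lem:forget}(a), applied in the variable $y$, gives \eqref{eq:Gam} when $t-s\ge1/a$. Otherwise $\Gamma_s\le\|\psi_s'\|_\infty\le e/2$.

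The quotient $Q_s=V_s/S$ is smooth in space. Along the coupling $S$ has no martingale part while $\rho\le\epsilon$, so it has no local time at $0$. By the It\^o--Tanaka formula, $d(\rho Q)=\operatorname{sgn}(S)\,dV$. The drift of $V_s(X_s,Y_s)$ is
\[
\im\big((h'_s-h_s)e^{-\ii Y_s}\big)\,\partial_yV_s+2\cos\chi(\rho_s)\,\partial_{xy}V_s .
\]
The last term vanishes unless $\rho_s\le2\epsilon$, so it is $O(\epsilon)$. Finally, $\rho Q$ equals $\rho_t$ at time $t$ and is at most $q(0,t)$ at time $0$.
\end{proof}

The next lemma improves these bounds in a strong and nearly constant field. Let $k$ be large, put $L=\log k$, and assume $|h|,|h'|\le k$. A quantity is \emph{negligible} if it is $O(k^{-n})$ for every $n$, uniformly in the other parameters. We call a time $t\ge1$ \emph{steady} if, with $u=L^4/|h_t|$,
\[
|h_t|\ge L^5,\qquad|\omega|\le|h_t|/100,\qquad|h_s-h_t|\le|h_t|/100\quad\text{for }s\in[t-u,t].
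\]

\begin{lemma}\label{lem:steady}
Let $k$ be large and $t$ steady.

\textup{(a)} $q(t-u/4,t)$ is negligible.

\textup{(b)} If $\int_{t-u}^t|h_s-h'_s|ds\le1/10$, then $\E|\partial_yV_s(X_s,Y_s)|\le2$ for $s\in[t-u/2,t]$.
\end{lemma}

\begin{proof}
Rotate so that $g=h_t>0$. Let $h'$ be as in (b); the choice $h'=h$ is allowed. Consider the flow in the field $h'$, driven by one Brownian motion. Cut $[t-u,t]$ into cells of length $1/g$, the last possibly shorter. Let $\mathcal E$ be the event that the Brownian motion oscillates by at most $1/20$ in each cell. Its complement has negligible probability. On $[1/4,1]$ the drift due to $\omega$ and $h$ is at most $-g/5$. So on $\mathcal E$, a solution that remains in $[1/4,1]$ for a time $v$ increases by at most
\[
-gv/5+1/10+\sqrt2(2+gv)/20<1/4 .
\]
The same holds on the negative side. On $\mathcal E$, solutions started from $0$ therefore stay in $(-1/2,1/2)$, and those started in $[-3/4,3/4]$ stay in $(-1,1)$.

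Let $Z$ be a solution started anywhere at a time $s_0\ge t-u$, and let $s\in[s_0+L^2/g,t]$. Let $\Phi$ be the flow from $s_1=s_0+1/k$ to $s$. Every drift of the form \eqref{eq:one} satisfies $(b(x)-b(y))\cot\frac12(x-y)=\partial b(x)+\partial b(y)$. This gives the M\"obius identity
\[
|e^{\ii\Phi(x)}-e^{\ii\Phi(0)}|^2=\Phi'(x)\Phi'(0)|e^{\ii x}-1|^2 .
\]
On $\mathcal E$ we have $\Phi'(0)\le e^{-L^2/2}$. The phase $Z_{s_1}$ is independent of $\Phi$ and has density at most $C\sqrt k$. Since $\int_\T\Phi'=2\pi$, we get $\E\Phi'(Z_{s_1})\le C\sqrt k$. Therefore
\begin{equation}\label{eq:attract}
\E|e^{\ii Z_s}-e^{\ii\Phi(0)}|^2\quad\text{is negligible.}
\end{equation}

Take $h'=h$. By \eqref{eq:attract} and the gradient bound of Lemma \ref{lem:forget}(a), $\mathsf d$ is negligible over every subinterval of $[t-u,t]$ of length $2L^2/g$. Lemma \ref{lem:forget}(b) gives $q(t-u/4,t)\le(23/24)^{\lfloor L^2/8\rfloor}$. This is (a).

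For (b), note that $|\partial_yV_s(x,y)|\le|\psi_s'(y)|\le C\sqrt k$. By \eqref{eq:attract}, $Y_s$ lies in $[-3/4,3/4]$ modulo $2\pi$, except with negligible probability. Start a solution $Z$ in the field $h$ from a point $y$ of this interval at time $s$. Let $\zeta$ be the minimum of $t$ and its exit time from $(-1,1)$. Then $\psi'_s(y)=\E[\partial_yZ_\zeta\,\psi'_\zeta(Z_\zeta)]$ and $0\le\partial_yZ_\zeta\le1$. Thus $|\psi'_s(y)|\le\frac12+C\sqrt k\,\Pb(\zeta<t)\le1$.
\end{proof}

\subsection{Tilts of a measure}
For a probability measure $\nu$ on $\B$, let $\nu_g$ be the probability measure proportional to $e^g\nu$, and put
\[
R_\nu(t)=\sup\{W_1(\nu,\nu_g):\Lip g\le t\},\qquad\cL(g)=\log\nu(e^{g-\nu(g)}) .
\]
The functional $\cL$ is convex and nonnegative, and
\begin{equation}\label{eq:L}
\cL(g)\le\nu_g(g)-\nu(g)\le\Lip(g)\,R_\nu(\Lip g).
\end{equation}

\begin{lemma}\label{lem:tilt}
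\textup{(a)} $R_\nu(t)\le t$. For $t\le t_0\le1$ we have $R_\nu(t)/t\le pe^4R_\nu(t_0)/t_0$.

\textup{(b)} For each basis $\ell_1,\dots,\ell_p$ of linear forms there is $C_0$ such that, for all $\nu$ and $t$,
\[
tR_\nu(t)\le\sum_{b=1}^p\big[\cL(C_0t\ell_b)+\cL(-C_0t\ell_b)\big].
\]
\end{lemma}

\begin{proof}
Let $S,S'$ be independent with law $\nu$, and put $\Var\nu=\frac12\E|S-S'|^2\le1$.

(a) We have $\frac d{dv}\nu_{vg}(f)=\Cov_{\nu_{vg}}(f,g)\le\Lip f\,\Lip g\,\Var\nu_{vg}$, which gives the first claim. A tilt with $\Lip g\le1$ changes variances by a factor at most $e^2$. So $R_\nu(t)\le e^2t\Var\nu$. Tilting along the coordinate of largest variance gives $R_\nu(t_0)\ge e^{-2}t_0\Var\nu/p$.

(b) Let $\Lip f,\Lip g\le t$. By convexity and nonnegativity of $\cL$,
\[
\nu_g(f)-\nu(f)\le\cL(g+f)\le\cL(g+f)+\cL(-g-f)\le\log\E\cosh(2t|S-S'|).
\]
Choose $C_0$ with $2|w|\le\frac{C_0}p\sum_b|\ell_b(w)|$ for all $w$. Since $\cosh$ is convex, the right side is at most $\max_b\log\E\cosh(C_0t\ell_b(S-S'))$. This equals $\max_b[\cL(C_0t\ell_b)+\cL(-C_0t\ell_b)]$.
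\end{proof}

\begin{lemma}\label{lem:anti}
Let $v_0,\dots,v_p\in\B$ be affinely independent. There is $\eps_0>0$ with the following property. Let $K\le1$, $\eps\le\eps_0$ and $\beta>0$. Let $u$ be a random Lipschitz function on $\B$, and let $A_0,\dots,A_p$ be disjoint events of probability at least $\beta$ such that
\[
\Lip\big(u-K\langle v_b,\cdot\rangle\big)\le\eps K\quad\text{on }A_b .
\]
Let $u_1,\dots,u_n$ be independent copies of $u$, and let $\nu\propto e^{u_1+\dots+u_n}\nu^0$ for an arbitrary fixed law $\nu^0$. Then, with $C$ depending only on $\beta$ and the $v_b$,
\[
\E R_\nu(t)\le\frac{Ct}{K\sqrt n}\qquad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
Put $\ell_b=\langle v_b-v_0,\cdot\rangle$. Fix $b\ge1$ and an integer $a\ge1$, and put $T=aK$. Choose at random $a$ of the samples that fell in $A_0$. Replace them by new samples conditioned on $A_b$, and let $g$ be the resulting change in $\sum_ju_j$. If there are too few such samples, put $g=T\ell_b$. In either case $\Lip(g-T\ell_b)\le2\eps T$, and $\Lip g\le3T$ if $\eps\le1/2$.

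Let $n_0$ and $n_b$ count the samples in $A_0$ and $A_b$. The replacement shifts these counts by $(-a,a)$, and it preserves the conditional law of the unordered sample given the counts. Given $n'=n_0+n_b$, the count $n_b$ is binomial with parameter in $[\beta,1-\beta]$. Its shift by $a$ is at total variation distance at most $Ca/\sqrt{n'+1}$. This distance also bounds the probability of having too few samples. Hence
\[
\E[\nu_g(\ell_b)-\nu(\ell_b)]\le Ca/\sqrt n .
\]
By convexity and \eqref{eq:L},
\[
2\cL(T\ell_b/2)\le\cL(g)+\cL(T\ell_b-g)\le T[\nu_g(\ell_b)-\nu(\ell_b)]+4\eps TR_\nu(3T).
\]
Exchanging the roles of $A_0$ and $A_b$ treats $-\ell_b$. Thus
\[
\E\cL(\pm T\ell_b/2)\le\frac{CT^2}{K\sqrt n}+2\eps T\,\E R_\nu(3T).
\]
Let $\Theta=\sup_{t\ge K}\E R_\nu(t)/t\le1$. Given $t\ge K$, choose $a$ so that $2C_0t\le T\le(2C_0+1)t$. Since $\cL$ increases along rays, Lemma \ref{lem:tilt}(b) gives
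\[
\Theta\le\frac C{K\sqrt n}+12p(2C_0+1)^2\eps\,\Theta .
\]
Choose $\eps_0$ so that the last coefficient is at most $1/2$. This proves the claim for $t\ge K$. Lemma \ref{lem:tilt}(a) extends it to $t<K$.
\end{proof}

\section{Proofs of Theorems \ref{thm:K} and \ref{thm:Ksync}}\label{sec:pfK}

Throughout this section $K\le1$. Constants may depend on $\gamma$ and on the laws of $W$ and $\omega$. In the first three subsections we assume the moment condition of Theorem \ref{thm:K}. It implies $\E(D^*)^{1/2+\eps}<\infty$ for some $\eps>0$.

\subsection{Incoherent fields}
Let $\cT^0_k$ and $\cT^0$ denote $\cT_k$ and $\cT$ with a uniform initial phase. Let $\mu_0$ be the law of an oscillator with no input and a uniform initial phase, and put $\mu_{n+1}=\cT^0\mu_n$. These reference laws are rotation invariant. All estimates below are uniform in $n$.

Let $k$ be large and let $H$ be the sum of $k-1$ independent $\mu_n$-signals. Put
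\[
L=\log k,\qquad\sigma=K\sqrt k,\qquad v=\sigma^{-2/3},\qquad g_0=L^3\sigma^{2/3}.
\]
Call a time $s$ \emph{strong} if $K|H_s|\ge g_0$.

\begin{lemma}\label{lem:field}
Let $t\ge2L^3$. Then $\Pb(|H_t|\le x)\le Cx^2/k$ for all $x>0$. Moreover, with probability at least $1-k^{-2}$ the following all hold.
\begin{enumerate}
\item[\textup{(i)}] $|H_s|\le L\sqrt k$ for $s\in[t-L^3,t]$.
\item[\textup{(ii)}] $|H_s-H_{s'}|\le L^2(1+\sqrt{k|s-s'|})$ for $s,s'\in[t-1,t]$.
\item[\textup{(iii)}] If $\sigma>L^{30}$, one of the times $t_j=t-jL^7v$, $1\le j\le L^2$, is strong.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $H_t$ is a sum of independent uniform unit vectors. By Fourier inversion its density is at most $C\int_0^\infty|J_0(x)|^{k-1}x\,dx\le C/k$, where $J_0$ is the Bessel function. This proves the first claim.

A reference oscillator with $l$ inputs feels a field with second moment $K^2l$. Hence, for $w=|s-s'|\le1$, a $\mu_n$-signal satisfies
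\[
\E|z(s)-z(s')|^2\le4\gamma w+Cw+C\,\E\min\{1,D^*w^2\}\le C\big(1+\E\sqrt{D^*}\big)w .
\]
The signals are centered and bounded. By Bernstein's inequality, (i) and (ii) hold with an extra factor $1/2$ on a grid of mesh $k^{-12}$, except with negligible probability. To pass between grid points, note that $\Pb(|\omega|+D^*>k^{10})\le Ck^{-5}$. So with probability $1-O(k^{-3})$ the following hold on $[t-L^3,t]$: every path in use has drift at most $k^{10}$, its Brownian motion oscillates by at most $1/k$ in every cell, and no cell contains two refresh times. Then $H$ oscillates by $O(1)$ in each cell. This proves (i) and (ii).

For (iii), call a signal \emph{free} if it is not refreshed during $[t-1,t]$ and its current path has no inputs. Since $\Pb(D^*=0)>0$, at least $ck$ signals are free, except with negligible probability. Condition on which signals are free, on their frequencies, and on all other signals. The free signals are then independent Brownian motions with drift on the circle. Given their past up to $t_{j+1}$, each has variance $1-e^{-2L^7v}\ge L^7v$ at time $t_j$. So the real or the imaginary part of $H_{t_j}$ has conditional variance at least $ckL^7v$. By the Berry--Esseen theorem for bounded summands, the conditional probability that $t_j$ is not strong is at most
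\[
\frac{C(1+g_0/K)}{\sqrt{kL^7v}}\le\frac C{\sqrt L}\le\frac12 .
\]
All $\lfloor L^2\rfloor$ trials fail with negligible probability.
\end{proof}

\subsection{The response of a hub}
To cover stationary states, in this subsection and the next we allow the initial phase in the definition of $\cT_k\mu$ to depend on the signals and on $\omega$. For two path laws put
\[
\Delta_t(\mu,\mu')=\inf\,\sup_{s\ge t}\E|e^{\ii\theta_s}-e^{\ii\theta'_s}| ,
\]
where the infimum is over couplings.

\begin{proposition}\label{prop:hub}
For all $k,n\ge0$, $t\ge0$ and every path law $\mu$,
\[
\Delta_t(\cT^0_k\mu_n,\cT_k\mu)\le\eta_k\,\Delta_{t/2}(\mu_n,\mu)+\beta_k(t).
\]
Here $\beta_k(t)\le2$ depends on neither $n$ nor $\mu$ and decreases to $0$ as $t\to\infty$, and
\[
\eta_k\le C\min\big\{Kk^2,\ \sqrt k\,\log^{47}(2+k)\big\}.
\]
\end{proposition}

\begin{proof}
Fix a coupling of $\mu_n$ and $\mu$. Using common refresh times, build from it i.i.d.\ pairs of signals $(z_a,z_a')$, $a\le k$. Put $h=K\sum z_a$ and $h'=K\sum z'_a$. Given the signals, $\omega$ and the initial phases, use the coupling of Lemma \ref{lem:couple}. Its marginals do not depend on $\epsilon$. We may therefore pass to a weak limit point as $\epsilon\to0$, and we omit the term $C'\epsilon$. It suffices to prove, for every $t$,
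\begin{equation}\label{eq:goal}
2\E\rho_t\le\eta_k\delta+\beta_k(t),\qquad\text{where }\delta=\sup_{s\ge t/2}\E|z_1(s)-z_1'(s)| .
\end{equation}
For $k=0$ this follows from \eqref{eq:duh} and Lemma \ref{lem:forget}(c). For $k\ge1$, \eqref{eq:Gam} gives the deterministic bound
\begin{equation}\label{eq:crude}
\Gamma_s\le\Gamma^0_s:=C\sqrt k\,e^{-c(t-s)/\log(1+k)} .
\end{equation}
So $q(0,t)$ and the integral over $[0,t/2]$ in \eqref{eq:duh} can be put into $\beta_k(t)$, and \eqref{eq:goal} holds with $\eta_k=CKk^2$. It remains to prove the second bound on $\eta_k$ for large $k$. By enlarging $\beta_k$ we may assume $t\ge2L^3$.

\emph{Step 1: a weight that does not depend on $h'$.} If $t$ is steady for $h$, $\sigma>L^{30}$ and $|h_t|\ge g_0/2$, put
\[
w_s=10\cdot\one_{[t-u,t]}(s)+\Gamma_s\one_{\{s<t-u/2\}},\qquad u=L^4/|h_t|\le2Lv .
\]
In all other cases put $w_s=\Gamma_s$. Then, conditionally on the signals, $\omega$ and the initial phases,
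\[
\E\rho_t\le q(0,t)+\int_0^tw_s|h_s-h'_s|\,ds .
\]
In the first case this follows from \eqref{eq:duh} and Lemma \ref{lem:steady}(b) when $\int_{t-u}^t|h-h'|\le1/10$, and from $\rho\le1$ otherwise.

Let $H=\sum_{a\ge2}z_a$, so that $|h-KH|\le1$. We will bound $w_s$ by a function $\bar w_s$ of $H$ and $\omega$ alone, such that
\begin{equation}\label{eq:wbar}
\E\int_0^t\bar w_s\,ds\le CL^{47}/\sigma .
\end{equation}
Since $\bar w$ is independent of $(z_1,z_1')$, exchangeability then gives
\[
\E\int_{t/2}^tw_s|h_s-h_s'|ds\le Kk\,\E\int_{t/2}^t\bar w_s|z_1(s)-z_1'(s)|ds\le C\sqrt k\,L^{47}\delta ,
\]
which proves \eqref{eq:goal}.

\emph{Step 2: exceptional events and weak fields.} Off the event in Lemma \ref{lem:field}, take $\bar w=\Gamma^0+10\cdot\one_{[t-1,t]}$. This contributes $O(k^{-3/2}L)$, which is acceptable because $\sigma\le\sqrt k$. From now on assume (i)--(iii). By (i), \eqref{eq:Gam} and Lemma \ref{lem:forget}(c), the factor $\sqrt k$ in \eqref{eq:crude} can be replaced by $\sqrt{1+L\sigma}$ for $s\ge t-L^3$. The integral of $\Gamma^0$ over earlier times is negligible. This gives a choice of $\bar w$ with integral at most $CL\sqrt{1+L\sigma}$. If $\sigma\le L^{30}$, this proves \eqref{eq:wbar}.

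Let $\sigma>L^{30}$. We use the same choice on the event $|\omega|>\sigma^{2/3}$. It has probability at most $C\sigma^{-2}$, so it contributes at most $CL^2/\sigma$. Assume now that $|\omega|\le\sigma^{2/3}$. By (ii), over a subinterval of $[t-1,t]$ of length $2Lv$ the field $h$ oscillates by at most
\[
2+L^2+L^2\sigma\sqrt{2Lv}\le g_0/200 .
\]
Hence every strong time $s\in[t-1/2,t]$ is steady for $h$, and satisfies $|h_s|\ge K|H_s|/2\ge g_0/2$.

\emph{Step 3: $t$ is strong.} By \eqref{eq:Gam}, submultiplicativity and Lemma \ref{lem:steady}(a), we have $\Gamma_s\le k^{-2}\Gamma_s^0$ for $s<t-u/2$. Also $u\le2L^4/(K|H_t|)$. This gives a choice of $\bar w$ with integral at most $20L^4/(K|H_t|)+C/k$. The first claim of Lemma \ref{lem:field} gives $\E|H_t|^{-1}\le C/\sqrt k$. So this case contributes at most $CL^4/\sigma$.

\emph{Step 4: $t$ is not strong.} This has probability at most $Cg_0^2/\sigma^2=CL^6\sigma^{-2/3}$. By (iii) there is a steady time in $[t-L^9v,t]$. As in Step 3, $\Gamma_s\le k^{-2}\Gamma^0_s$ for $s<t-2L^9v$. On $[t-2L^9v,t]$, property (ii) and the bound $K|H_t|<g_0$ give $|h|\le CL^7\sigma^{2/3}$. By \eqref{eq:Gam}, $w_s\le CL^4\sigma^{1/3}$ on this interval. The contribution of this case is at most
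\[
CL^6\sigma^{-2/3}\cdot L^9\sigma^{-2/3}\cdot L^4\sigma^{1/3}+C/k\le CL^{19}/\sigma .
\]
This completes the proof of \eqref{eq:wbar}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:K}}
By dominated convergence, $\E\eta_{D^*}\to0$ as $K\to0$. Choose $K_0$ so that $\E\eta_{D^*}\le1/2$ for $K<K_0$. Let $\delta_n(t)$ be the supremum of $\Delta_t(\mu_n,\mu)$ over all solutions of $\mu=\cT\mu$, with all choices of initial phases. Mixing the couplings of Proposition \ref{prop:hub} over $k$ gives
\[
\delta_{n+1}(t)\le\tfrac12\delta_n(t/2)+\E\beta_{D^*}(t).
\]
The last term tends to $0$ as $t\to\infty$, and $\delta_0\le2$. So $\limsup_{t\to\infty}\delta_n(t)\le2^{1-n}$ for every $n$.

The restriction of a stationary state to $[0,\infty)$ is one of these solutions. Since $\mu_n$ has uniform marginals, $|r(\mu)|\le\delta_n(t)$ for all $n$ and $t$. This proves (b).

Apply Proposition \ref{prop:hub} once more. For each $k$, the marginal of $\cT_k\mu$ at time $t$ converges to the uniform law as $t\to\infty$, uniformly over all solutions $\mu$. The same then holds for $\sum_k\Pb(D=k)\cT_k\mu$. Part (a) follows from Proposition \ref{prop:lim}. \qed

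\subsection{Proof of Theorem \ref{thm:Ksync}}
The stationary density $f$ in a constant field $a>0$ solves $f''=(bf)'$ and is not constant. Multiplying by $\log f$ and integrating gives $a\int f\cos x\,dx=\int(f')^2/f>0$. Thus $M(a)>0$. By Lemma \ref{lem:couple}, $M$ is continuous and $M(a)\le\min\{1,Ca\}$. Since $\Pb(D^*>x)\asymp x^{2-\tau}$, there are $c_1,C_1$ such that for small $y>0$
\begin{equation}\label{eq:MF}
c_1y^{\tau-2}\le\E M(yD^*)\le C_1y^{\tau-2}.
\end{equation}
For the lower bound, restrict to $1<yD^*\le A$ with a large fixed $A$.

Let $\mathcal S$ be the set of laws on $C(\R:\T)$ that are invariant under time shifts and under $\theta\mapsto-\theta$. It is preserved by $\cT$, and $r$ is real on it. Let $\mu\in\mathcal S$ have $r=r(\mu)>0$. The field $h'$ of $k$ independent $\mu$-signals satisfies $\E|h'_s-Kkr|\le K\sqrt k$. Apply Lemma \ref{lem:couple} with $h\equiv Kkr$, and let $\epsilon\to0$ and then $t\to\infty$. We obtain
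\begin{equation}\label{eq:err}
|r(\cT_k\mu)-M(Kkr)|\le C(1+Kkr)K\sqrt k .
\end{equation}

Put $k_*=K^{-1/(3-\tau)}$ and $r_*=k_*^{2-\tau}$, so that $Kk_*r_*=1$. Fix $0<x_0<x_1$ with $c_1x_0^{\tau-2}\ge2x_0$ and $C_1x_1^{\tau-2}\le x_1/2$. Suppose that $r\in I:=[x_0r_*,x_1r_*]$. By \eqref{eq:MF}, $\E M(KrD^*)$ lies in $[2x_0r_*,x_1r_*/2]$. Use \eqref{eq:err} for $k\le Ak_*$ and the trivial bound for larger $k$. This gives
\[
|r(\cT\mu)-\E M(KrD^*)|\le C_AKk_*^{5/2-\tau}+C(Ak_*)^{2-\tau}=\big(C_AK\sqrt{k_*}+CA^{2-\tau}\big)r_* .
\]
Because $\tau<5/2$, we have $K\sqrt{k_*}\to0$ as $K\to0$. Taking $A$ large and then $K$ small, we find that $\cT$ preserves the nonempty closed convex set $\{\mu\in\mathcal S:r(\mu)\in I\}$.

The range of $\cT$ is tight, since the drift is bounded by $|\omega|+D^*$. The map $\cT$ is continuous. Indeed, on a bounded time interval a solution depends continuously on the field, and Lemma \ref{lem:forget}(c) controls the remote past uniformly for each $k$. The Schauder--Tychonoff theorem now gives a fixed point with $r\in I$. \qed

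\section{Proofs of Theorems \ref{thm:G} and \ref{thm:Gord}}\label{sec:pfG}

Consider a finite tree with a boundary condition. Let $\nu_v$ be the law of the spin at $v$ in the subtree of descendants of $v$. Then
\begin{equation}\label{eq:cav}
\nu_v\propto\exp\Big(\sum_{j\text{ child of }v}u[\nu_j]\Big)\lambda_{\alpha_v},\qquad u[\nu](s)=\log\int e^{K\langle s,Js'\rangle}\nu(ds') .
\end{equation}
We call $u[\nu_j]$ a message. Its gradient at $s$ is $KJ$ times the mean of $\nu_j$ tilted by $K\langle Js,\cdot\rangle$. In particular $\Lip u[\nu]\le K$.

\subsection{Proof of Theorem \ref{thm:G}}
We prove (a) here and deduce (b) in Appendix \ref{app:B}. Let $K\le1$. The formula for the gradient gives
\begin{equation}\label{eq:msg}
\Lip(u[\nu]-u[\nu'])\le C_1KW_1(\nu,\nu').
\end{equation}
Together with Lemma \ref{lem:tilt}(a), it also shows that a vertex $j$ with at most $l$ children in \eqref{eq:cav} satisfies
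\begin{equation}\label{eq:low}
\Lip\big(u[\nu_j]-K\langle Jm_{\alpha_j},\cdot\rangle\big)\le K^2(l+1).
\end{equation}

By Condition \ref{cond}, the support of the law of $Jm_\alpha$ contains affinely independent points $v_0,\dots,v_p$. Take $\eps\le\eps_0$ smaller than their mutual distances. For a vertex of type $\alpha$ with $D^*$ children, put
\[
A_b=\{|Jm_\alpha-v_b|\le\eps/2,\ KD^*\le\eps/4\}.
\]
We have $\Pb(KD^*>\eps/4)\le4\Lambda(K)/\eps$. If $c_*\le\eps/8$, these disjoint events therefore have probabilities at least some $\beta>0$ that does not depend on the degree law. By \eqref{eq:low}, the message of such a vertex satisfies the hypothesis of Lemma \ref{lem:anti}.

Consider the branching tree with offspring law $D^*$, cut at depth $n$. Let $\nu^{(n)}$ be the root marginal with free boundary. Let $\Delta_n$ be its largest $W_1$ distance from a root marginal with prescribed spins at depth $n$. Suppose that the root has $k$ children, and let $\Delta_{n,j}$ be the quantity $\Delta_n$ for the subtree of child $j$. By \eqref{eq:cav} and \eqref{eq:msg},
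\[
\Delta_{n+1}\le R_{\nu^{(n+1)}}\Big(C_1K\sum_{j=1}^k\Delta_{n,j}\Big).
\]
The bound $R(t)\le t$ gives $\E[\Delta_{n+1}\mid k]\le C_1Kk\,\E\Delta_n$.

For $k\ge2$, split the children into two groups of at least $\lfloor k/2\rfloor$ each. Write the argument of $R$ accordingly as $t_1+t_2$. Since $R$ is nondecreasing, $R(t_1+t_2)\le R(2t_1)+R(2t_2)$. Condition on the type of the root and on the subtrees of the first group. Then $t_1$ is fixed, while the free boundary messages of the second group are still i.i.d. Lemma \ref{lem:anti} bounds the conditional mean of $R(2t_1)$ by $Ct_1/(K\sqrt k)$. The same holds for $t_2$. Therefore $\E[\Delta_{n+1}\mid k]\le C\sqrt k\,\E\Delta_n$. Combining the two bounds,
\[
\E\Delta_{n+1}\le C\Lambda(K)\,\E\Delta_n\le\tfrac12\E\Delta_n
\]
if $c_*$ is small enough. Hence $\Delta_n\to0$ almost surely, for the subtrees of all non-root vertices of $\mathsf T$ simultaneously. The marginal on a fixed ball around the root depends on the boundary condition only through finitely many messages. By \eqref{eq:msg}, the influence of the boundary condition on this marginal tends to zero in total variation. This proves uniqueness. \qed

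\subsection{Proof of Theorem \ref{thm:Gord}}
We use the $L^1$ Poincar\'e inequality on the cube \cite{Tal,BL}. There is a universal constant $C$ such that, for $\epsilon$ uniform on $\{-1,1\}^k$ and every real function $f$,
\begin{equation}\label{eq:poin}
\E|f-\E f|\le C\,\E\Big(\sum_{j=1}^k|f(\epsilon)-f(\epsilon^{j})|^2\Big)^{1/2},
\end{equation}
where $\epsilon^j$ is $\epsilon$ with its $j$th sign reversed. Below, constants depend on $\lambda$, on the law of $\alpha$ and on an upper bound for $K$.

Work on the tree with offspring law $D^*$. Let $\nu_n^\pm$ be the root marginals when all spins at depth $n$ take their largest, respectively smallest, value. By monotonicity these converge to the marginals of the plus and minus states. By symmetry, $r_n:=\E\nu_n^+(s)=-\E\nu_n^-(s)$. We claim that
\begin{equation}\label{eq:mlr}
e^{-4K}K\big(\nu_n^+(s)-\nu_n^-(s)\big)\le\big(u[\nu_n^+]-u[\nu_n^-]\big)'\le e^{4K}K\big(\nu_n^+(s)-\nu_n^-(s)\big).
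\end{equation}
This is clear for $n=0$. If it holds for $n-1$, then $d\nu_n^+/d\nu_n^-$ is nondecreasing. The derivative in \eqref{eq:mlr} at $x$ equals
\[
K\,\frac{\iint_{s>s'}(s-s')e^{Kx(s+s')}[\nu_n^+(ds)\nu_n^-(ds')-\nu_n^-(ds)\nu_n^+(ds')]}{\nu_n^+(e^{Kxs})\,\nu_n^-(e^{Kxs})} .
\]
The measure in brackets is nonnegative on $\{s>s'\}$. Comparison with $x=0$ proves the claim. Since $\Pb(D^*\ge1)>0$, it follows that $r_n>0$ for all $n$.

Suppose, for a contradiction, that $r_n\to0$. Condition on the root having $k$ children. Let $F_j$ and $\mathsf V_j$ be the mean and variance of the root spin when the first $j$ children send their plus messages of depth $n$ and the others send their minus messages. Let $\tilde F_j$ and $\tilde{\mathsf V}_j$ be the same quantities with the field $\alpha$ at the root set to zero. Changing or deleting one message changes a variance by a bounded factor. So does removing the field at the root, on an event $\{|\alpha|\le C\}$ of probability at least $1/2$. Interpolate between the two messages of child $j$, and compare the variance with the one obtained by deleting this child. By \eqref{eq:mlr} and independence,
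\begin{equation}\label{eq:incr}
\E(F_j-F_{j-1})\ge cKr_n\,\E\tilde{\mathsf V}_j .
\end{equation}

It remains to bound $\E\tilde{\mathsf V}_j$ from below. Messages are convex. So the even part of the density of the root spin with respect to $\lambda$ is nondecreasing in $|s|$, and the second moment of the spin is at least $\lambda(s^2)$. Since $|\tilde F_j|\le1$,
\[
\lambda(s^2)\le\E\tilde{\mathsf V}_j+|\E\tilde F_j|+\E|\tilde F_j-\E\tilde F_j| .
\]
By symmetry and \eqref{eq:mlr}, $|\E\tilde F_j|\le\frac12\E(\tilde F_k-\tilde F_0)\le CKkr_n$, which tends to $0$ for fixed $k$. For the last term, take two independent copies of each of the $k$ messages, and let $\epsilon\in\{-1,1\}^k$ choose between them. Then $\tilde F_j(\epsilon)$ and $\tilde F_j(-\epsilon)$ are independent copies of $\tilde F_j$. Reversing one sign changes $\tilde F_j$ by at most $CK\tilde{\mathsf V}_j$. Applying \eqref{eq:poin} conditionally on the messages gives
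\[
\E|\tilde F_j-\E\tilde F_j|\le\E|\tilde F_j(\epsilon)-\tilde F_j(-\epsilon)|\le CK\sqrt k\,\E\tilde{\mathsf V}_j .
\]
Thus $\E\tilde{\mathsf V}_j\ge c/(1+K\sqrt k)$ for fixed $k$ and all large $n$. Sum \eqref{eq:incr} over $j$, average over $k$, and use Fatou's lemma:
\[
\liminf_{n\to\infty}\frac{r_{n+1}}{r_n}\ge c\,\E\frac{KD^*}{1+K\sqrt{D^*}}\ge\frac c2\Lambda(K).
\]
Under either hypothesis of the theorem the right side exceeds $1$, for a suitable $C_*$. This contradicts $r_n\to0$. Hence $\lim_nr_n>0$. One more use of \eqref{eq:mlr} carries this to the root of $\mathsf T$. \qed

\appendix
\section{Proof of Proposition \ref{prop:lim}}\label{app:A}

The drift of $\theta_1$ is bounded by $|\omega_1|+KD_1$, so its laws are tight. Exchangeability, integrability of $W$ and the law of large numbers for $\sum_jW_j$ then give tightness of $\mu^N$. Pass to a subsequence with $\mu^N\Rightarrow\mu$, and fix a finite time horizon.

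The variables $\zeta_i=(W_i,D_i,\omega_i,\theta_i(0),B_i)$ are i.i.d. For bounded continuous $F$ and integrable $G$, exchangeability and the $L^1$ law of large numbers for $U$-statistics give
\begin{equation}\label{eq:ind}
\E[F(\mu^N)G(\zeta_1,\zeta_2)]=\E\Big[F(\mu^N)\frac1{N(N-1)}\sum_{i\ne j}G(\zeta_i,\zeta_j)\Big]\to\E F(\mu)\,\E G .
\end{equation}
Let $\mathbf Q_N$ be the law with density $e^{W_1+W_2}\one\{D_1=D_2=0\}$. It describes the system in which the arcs into vertices $1$ and $2$ have been removed. By \eqref{eq:ind}, under $\mathbf Q_N$ the measure $\mu^N$ has the same limit law, and it is asymptotically independent of $(\zeta_1,\zeta_2)$.

Under $\mathbf Q_N$, sample arcs into $1$ and $2$ by the original rules, but let them exert no force. Given all weights and paths, the paths of their successive sources are i.i.d.\ with law $\mu^N$. In the limit these arcs carry conditionally independent $\mu$-signals $z_{i,a}$, which are independent of $B_1,B_2$ and of the two frequencies and initial phases. By Girsanov's theorem, the original system is recovered by weighting $\mathbf Q_N$ with
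\[
\prod_{i=1,2}\exp\Big(\frac1{\sqrt2}\int f_i\,dB_i-\frac14\int f_i^2\,dt\Big),\qquad f_i=K\sum_a\im(z_{i,a}e^{-\ii\theta_i}) .
\]
Given the numbers of arcs, the $f_i$ are bounded and these densities are bounded in $L^2$. By tightness of the source paths, the stochastic integrals are approximated in $L^2$ by Riemann sums, uniformly in $N$. So the densities converge jointly with the other variables.

Now apply Girsanov's theorem in the limit. It shows that $(\mu^N,W_1,\theta_1,W_2,\theta_2)$ converges in law in the original system. In the limit the pairs $(W_i,\theta_i)$ are i.i.d.\ given $\mu$, the weights are independent of $\mu$, and $\theta_i$ has conditional law $\sum_ke^{-W_i}\frac{W_i^k}{k!}\cT_k\mu$. The maps $\cT_k$ are continuous. Expanding the square, we find for bounded continuous $\varphi$ and $g$ that
\[
\frac1N\sum_j\varphi(W_j)g(\theta_j)-\sum_k\E[\varphi(W_1)\one\{D_1=k\}]\,(\cT_k\mu^N)(g)\to0\quad\text{in }L^2 .
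\]
The choice $\varphi=1$ identifies the unweighted limit. The choice $\varphi(w)=\min\{w,A\}$, with $A\to\infty$, gives $\mu=\cT\mu$. \qed

\section{Proof of Theorem \ref{thm:G}(b)}\label{app:B}

We use the free energy method of Holley and Stroock \cite{HS}. Condition on the graph, the types and the initial state. Let $\pi\propto e^{-\mathcal H}$, let $\varrho_t$ be the law of $X(t)$, and put $\mathsf N=|E(G_N)|+\sum_i(1+\|U_{\alpha_i}\|_{C^2})$. By the formulas of Girsanov and It\^o, the law of the path on $[0,1]$ has density
\[
\exp\Big(\tfrac12\mathcal H(X(0))-\tfrac12\mathcal H(X(1))+\int_0^1\big(\tfrac12\Delta\mathcal H-\tfrac14|\nabla\mathcal H|^2\big)dt\Big)\le e^{C\mathsf N}
\]
with respect to the law without drift. So $\varrho_1$ has relative entropy at most $C\mathsf N$ with respect to $\pi$. Put $I_l(t)=\int|\nabla_l\log(d\varrho_t/d\pi)|^2d\varrho_t$ and $I=\sum_lI_l$. Entropy dissipation gives
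\begin{equation}\label{eq:fisher}
\int_1^\infty I(t)\,dt\le C\mathsf N .
\end{equation}

Fix a continuous $f$ with $|f|\le1$, and integers $n,b\ge2$. Let $\bar f_i$ be the mean of $f(x_i)$ under the free Gibbs measure on the ball of radius $n$ around $i$. Let $o_i$ be the largest change of this mean when the states at distance $n$ are prescribed. Call $i$ \emph{tame} if its ball is a tree with at most $b$ vertices, each with $\|U_\alpha\|_\infty\le b$. Let $S_i$ be the ball of radius $n-1$.

For tame $i$, the conditional law of $\pi$ on $S_i$ is a bounded perturbation of Lebesgue measure on a torus. It therefore satisfies a logarithmic Sobolev inequality, with a constant that is uniform in $i$, $N$ and the outside states. With Pinsker's inequality this gives
\[
\E\big|\E[f(X_i(t))\mid X_l(t),\,l\notin S_i]-\bar f_i\big|\le o_i+C_b\Big(\sum_{l\in S_i}I_l(t)\Big)^{1/2}.
\]
A vertex belongs to at most $b^n$ sets $S_i$ with $i$ tame. Expanding the square,
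\[
\E\Big(\frac1N\sum_i\big(f(X_i(t))-\bar f_i\big)\Big)^2\le\frac{4\,\#\{i\text{ not tame}\}+4b}N+\frac2N\sum_io_i+C_{b,n}\sqrt{I(t)/N}.
\]
Average over $t\in[1,T_N]$ and remove the conditioning. By \eqref{eq:fisher} and $\E\mathsf N=O(N)$, the last term vanishes as $N\to\infty$. By local convergence, the fraction of tame vertices and the averages of $o_i$ and $\bar f_i$ converge in probability to their expectations on $\mathsf T$. Let $b\to\infty$ and then $n\to\infty$. By the proof of part (a), the expectation of $o_i$ on $\mathsf T$ tends to $0$, and that of $\bar f_i$ tends to $\mu_*(f)$. Since the test functions defining $d_{BL}$ form a compact set in the uniform norm, (b) follows. \qed

\end{document}
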